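\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The asymptotic distribution of U- and V-statistics of dependent data:\\
optimal mixing rates and a regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beutner and Z\"ahle obtained the limit law of a V-statistic, for kernels with sections of
locally bounded variation, from weak convergence of the empirical process in a weighted
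sup-norm. We show that the sup-norm can be replaced by integral norms, for bounded kernels by
the $L^1$-norm alone. For strongly mixing data we go further. U- and V-statistics of every
degree are asymptotically normal under the Doukhan--Massart--Rio condition, which is
essentially optimal even for sample means. The sections of the kernel, after division by a
weight, need only be uniformly approximable within $\varepsilon$ by step functions with
$\exp(C\log^b(1/\varepsilon))$ steps, where $b<2$. In particular, $\sum_k\alpha(k)<\infty$
suffices for all H\"older kernels on bounded sets, whatever the exponent and the dimension.
For $b=2$ the result fails at every polynomial mixing rate. For bounded kernels that satisfy
the variation condition, any rate $k^{-\theta}$ with $\theta>1$ suffices.
\end{abstract}

\section{Introduction}

Let $F$ be a distribution function (d.f.) on $\R$, let $g:\R^m\to\R$ be a Borel kernel of
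degree $m\ge2$, and put
\[
U(F):=\int\cdots\int g(x_1,\dots,x_m)\,\dd F(x_1)\cdots\dd F(x_m).
\]
An estimate $F_n$ of $F$ gives the plug-in estimate $U(F_n)$. For the empirical d.f.\
$\hat F_n$ of $X_1,\dots,X_n$ this is the V-statistic, and averaging $g$ over distinct
indices only gives the U-statistic $U_n$. Let $g_{i,F}$ arise from $g$ by integrating out all
variables but the $i$th, and let $g_F:=\sum_ig_{i,F}$. The remainder $R_n$ is defined by
\begin{equation}\label{eq:vm}
U(F_n)-U(F)=\int g_F\,\dd(F_n-F)+R_n .
\end{equation}
The linear term is well understood. We ask whether $R_n$ is negligible under dependence
conditions of the same strength as those used for the linear term.

Independent data were treated in \cite{Hoeffding} and $\beta$-mixing data in
\cite{Yoshihara}. Recently Giraudo \cite{Giraudo} proved a central limit theorem (CLT) for all
degrees under $\sum_kk\beta(k)<\infty$, with no regularity of $g$, and asked for a counterpart
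that involves only the $\alpha$-mixing coefficients. For $m=2$ and
$\alpha(k)=O(k^{-\theta})$, the CLT of Dehling and Wendler \cite{DW} requires a continuity
property of $g$ and an exponent $\theta$ that always exceeds $3/2$. For bounded kernels
satisfying the variation condition of \cite{DK}, it is assumed in \cite{Wendler} that
$\theta>2$.

Beutner and Z\"ahle \cite[Theorem 2.3]{BZ} took a different route. For $m=2$ and sections of
locally bounded variation, they deduced the limit law of $U(F_n)$ from that of
$\sqrt n(F_n-F)$ in a weighted sup-norm; see \cite{BZ14} for a variant under bivariate bounded
variation. Through \cite{ShaoYu}, this leads to the restriction $\theta>1+\sqrt2$. If no weight
is needed, Rio's empirical CLT for $\theta>1$ can be used instead \cite[Chapter 7]{Rio}.
Rougher kernels call for empirical processes indexed by functions. There the known conditions
tie the mixing rate to the size of the class \cite{AP,BenHariz}, or require a geometric rate
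\cite{DKMW}.

We prove three results. Theorem~\ref{thm:L1} strengthens the theorem of \cite{BZ} for
arbitrary estimates $F_n$, by replacing the sup-norm with integral norms. It also repairs the
statement in \cite{BZ} for nonsymmetric kernels. Theorem~\ref{thm:mix} is our principal
result. It gives the CLT for $\alpha$-mixing data under the condition of Doukhan, Massart and
Rio \cite{DMR}, for all degrees and for a much larger class of kernels. Within this class the
mixing condition does not depend on the regularity of the kernel. This provides the
counterpart asked for in \cite{Giraudo}. Theorem~\ref{thm:sharp} shows that the exponent which
defines the class cannot be improved.

The main tool for Theorem~\ref{thm:mix} is a maximal inequality, obtained by carrying the
Hilbert space covariance inequality of \cite{MPU} over to $\ell^q$. Interpolation was applied
to mixing coefficients in \cite{BB}, and the principle that small Hilbertian norms remain
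small on interpolation spaces is the theme of \cite{Pisier}. We combine it with a dyadic
martingale decomposition in the spirit of \cite{PU}. The counterexample uses the
tensorization of maximal correlation, a device familiar from Bradley's constructions of mixing
sequences.

Section~\ref{sec:main} states the theorems and reduces the first two to lemmas.
Section~\ref{sec:ex} contains examples and the counterexample. The bounds for the remainder
are proved in Section~\ref{sec:rem}, and the maximal inequalities in the Appendix.

\section{Main results}\label{sec:main}

As in \cite{BZ}, let $\phi_\lambda(x):=(1+|x|)^\lambda$ and
$\|u\|_\lambda:=\|u\phi_\lambda\|_\infty$, and let $|\dd u|$ be the total variation measure of
$u$. Powers of measures are product measures. The letter $C$ denotes constants that may change
from line to line and never depend on $n$.

\subsection{General estimates of $F$}

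\begin{assumption}\label{ass:L1}
Let $m=2$, $\lambda\ge\lambda'\ge0$, $\kappa:=\lambda+\lambda'$ and $0<a_n\to\infty$.
\begin{enumerate}
\item[(a)] For every $y$, the sections $g(\cdot,y)$ and $g(y,\cdot)$ are c\`adl\`ag and locally
of bounded variation, and
$\int\phi_{-\lambda}\,(|\dd g(\cdot,y)|+|\dd g(y,\cdot)|)\le C\phi_{\lambda'}(y)$.
\item[(b)] $F$ is continuous and $F_n$ is a random d.f. For each realization,
$\|F_n-F\|_\lambda<\infty$, and $H:=F+F_n$ satisfies $\int\phi_{\lambda'}\,\dd H<\infty$ and
$\iint|g|\,\dd H\,\dd H<\infty$.
\item[(c)] The sequence $G_n:=a_n(F_n-F)$ is tight in $L^1(\phi_\kappa\,\dd F)$, and
$\int G_n^2\,|\dd\phi_\kappa|=o_\pr(a_n)$.
\end{enumerate}
\end{assumption}

For $\lambda=\lambda'=0$, condition (c) is just tightness in $L^1(\dd F)$.

\begin{theorem}\label{thm:L1}
Under Assumption~\ref{ass:L1}, $a_nR_n\to0$ in probability. Hence $a_n(U(F_n)-U(F))$ converges
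in distribution if and only if $\int g_F\,\dd G_n$ does, and the limits agree.
\end{theorem}

\begin{proof}
Put $u_n:=F_n-F$ and
\begin{equation}\label{eq:BJ}
B(u,v):=\iint g(x,y)\,\dd u(x)\,\dd v(y),\qquad
J(u):=\int|u|\phi_\kappa\,\dd F+\int u^2\,|\dd\phi_\kappa| .
\end{equation}
Then $R_n=B(u_n,u_n)$. By (c), $J(u_n)=o_\pr(1)$, so Lemma~\ref{lem:L1} below gives
$\|u_n\|_{\kappa/2}=o_\pr(1)$.

Let $\mathcal V$ consist of the functions $\psi\circ F$ with $\psi$ Lipschitz and compactly
supported in $(0,1)$. As $F$ is continuous, they have compact support and are dense in
$L^1(\phi_\kappa\,\dd F)$. We claim that $B(u_n,v)=o_\pr(1)$ for $v\in\mathcal V$. If
$\lambda=\lambda'$, this follows from \eqref{eq:basic} below. If $\lambda>\lambda'$, then
$|\int\phi_{\lambda'}\,\dd u_n|\le\int|u_n|\,|\dd\phi_{\lambda'}|\le C\|u_n\|_{\kappa/2}$.
Thus, along any subsequence on which $\|u_n\|_{\kappa/2}\to0$ a.s., we have $F_n\to F$ weakly
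with $\phi_{\lambda'}$ uniformly integrable. Now $B(u_n,v)=\int f\,\dd u_n$ with
$f(x):=\int(g(x,y)-g(x,0))\,\dd v(y)$. By (a), $|f|\le C\phi_{\lambda'}$, and $f$ is locally of
bounded variation, hence continuous $\dd F$-a.e. The claim follows. In the same way
$B(v,u_n)=o_\pr(1)$.

For large $n$, the function $u:=u_n-v/a_n$ satisfies $\dd u\ge-2\,\dd F$, and
\[
a_nR_n=a_nB(u,u)+B(u_n,v)+B(v,u_n)-a_n^{-1}B(v,v).
\]
Lemma~\ref{lem:L1} and (c) therefore give
$a_n|R_n|\le C\|G_n-v\|_{L^1(\phi_\kappa\dd F)}+o_\pr(1)$, with $C$ independent of $v$. Given
$\varepsilon>0$, tightness provides a finite subset of $\mathcal V$ whose distance from $G_n$
is at most $\varepsilon$ with probability at least $1-\varepsilon$, for every $n$. Taking the
minimum over this subset completes the proof.
\end{proof}

\begin{remark}\label{rem:BZ}
(i) Suppose that Assumption 2.1 of \cite{BZ} holds, and that $g$ is symmetric or, more
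generally, satisfies part (a) of that assumption in both variables. Then our (a) and (b) hold
with $\lambda>\lambda'$. Condition (c) holds with $a_n=\sqrt n$, because
$\|v\|_{L^1(\phi_\kappa\dd F)}\le\|v\|_\lambda\int\phi_{\lambda'}\,\dd F$ and
$\int v^2|\dd\phi_\kappa|\le C\|v\|_\lambda^2$. Since
$\int g_F\,\dd G_n=-\int G_n(x-)\,\dd g_F(x)$, we recover Theorem 2.3 of \cite{BZ}.

(ii) In \cite{BZ} bounded variation is assumed in one variable only. For general $F_n$ this is
not enough. Let $F$ be uniform on $[0,1]$ and $s:=2\cdot\one_{[1/2,\infty)}-1$. Put
$g(x,y):=s(x)$ for rational $y$, and $g(x,y):=s(x)s(y)$ otherwise. Let $F_n$ be the empirical
d.f.\ of an i.i.d.\ sample from $F$, rounded up to multiples of $1/n$. All assumptions of
\cite{BZ} hold and $g_{1,F}=g_{2,F}=0$. Yet
$\sqrt n(U(F_n)-U(F))=\sqrt n\int s\,\dd F_n$ is asymptotically standard normal.

(iii) The exponent $1$ in (c) is the smallest possible. With $F$ and $s$ as in (ii), take
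$g(x,y)=s(x)s(y)$, and obtain $F_n$ by moving the mass of $[\frac12-a_n^{-1/2},\frac12)$ to
$\frac12$. Then $a_nR_n=4$, while $\int|G_n|^r\,\dd F=a_n^{(r-1)/2}/(r+1)$. So $G_n$ is bounded
in $L^1$ and tends to $0$ in $L^r$ for every $r<1$.
\end{remark}

\subsection{Strongly mixing data}

Now let $m\ge2$ be arbitrary, let $(X_i)$ be strictly stationary with arbitrary d.f.\ $F$, and
let $F_n=\hat F_n$. We write
$\alpha(\mathcal A,\mathcal B):=\sup_{A\in\mathcal A,B\in\mathcal B}|\pr[A\cap B]-\pr[A]\pr[B]|$,
and
\[
\alpha(0):=1,\qquad
\alpha(k):=\sup_j\alpha\big(\sigma(X_i:i\le j),\sigma(X_i:i\ge j+k)\big),\quad k\ge1 .
\]
The coefficients $\rho(k)$ are defined likewise from the maximal correlation, and
$\alpha(k)\le\rho(k)/4$ for $k\ge1$. Let $Q_Z(u):=\inf\{t\ge0:\pr[|Z|>t]\le u\}$. A finite set
$\Gamma\subset\R$ splits the line into \emph{cells}, namely its points and the components of
its complement. A \emph{box} of $\Gamma$ is a product of $m-1$ cells.

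\begin{assumption}\label{ass:mix}
We have $g(x_1,\dots,x_m)=h(x_1,\dots,x_m)\,w(x_1)\cdots w(x_m)$ with Borel functions
$|h|\le1$ and $w>0$, and one of the following two conditions holds.
\begin{enumerate}
\item[(A)] With $\gamma(k):=\int_0^{\alpha(k)}Q_{w(X_1)}^2(u)\,\dd u$,
\begin{equation}\label{eq:DMR}
\sum_{k\ge0}\gamma(k)<\infty .
\end{equation}
Moreover, for some $b<2$ and every $\varepsilon\in(0,\frac12]$ there are Borel functions
$t_1,\dots,t_K:\R\to\R$, with
\begin{equation}\label{eq:K}
K\le\exp\big(C\log^b(1/\varepsilon)\big),
\end{equation}
such that for each $x$ the section $h(x,\cdot)$ oscillates by at most $\varepsilon$ on every
box of $\{t_1(x),\dots,t_K(x)\}$.
\item[(B)] $\ex[w(X_1)^p]<\infty$ and $\alpha(k)=O(k^{-\theta})$ for some $p>2$ and
$\theta>p/(p-2)$. Moreover, for every $\varepsilon\in(0,\frac12]$ there are a partition of $\R$
into at most $\varepsilon^{-C}$ Borel sets and functions $-1\le h^-\le h\le h^+\le1$, such that
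$h^\pm$ are constant on all products of $m$ of these sets and
$\int(h^+-h^-)\,\dd F^m\le\varepsilon$.
\end{enumerate}
\end{assumption}

Condition \eqref{eq:DMR} is that of \cite{DMR}. It is essentially optimal even for the sample
mean \cite{DMR,Bradley97}, and for bounded kernels it reads $\sum_k\alpha(k)<\infty$. Condition
(B) implies \eqref{eq:DMR} by H\"older's inequality. It asks for approximation in mean only, at
the price of an arbitrarily small margin in the exponent $\theta$.

\begin{theorem}\label{thm:mix}
Under Assumption~\ref{ass:mix}, $\sqrt nR_n\to0$ in probability. Both
$\sqrt n(U(\hat F_n)-U(F))$ and $\sqrt n(U_n-U(F))$ converge in distribution to
$N(0,\sigma^2)$, where
\[
\sigma^2:=\operatorname{Var}g_F(X_1)+2\sum_{k\ge1}\cov\big(g_F(X_1),g_F(X_{k+1})\big)\in[0,\infty).
\]
\end{theorem}

\begin{proof}
After scaling $g$ we may assume that $\ex[w(X_1)]=1$. Then $|g_F|\le mw$. By \eqref{eq:DMR} and
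the CLT of \cite{DMR}, the series for $\sigma^2$ converges and
$\sqrt n\int g_F\,\dd(\hat F_n-F)$ is asymptotically $N(0,\sigma^2)$. For $s\ge2$,
\[
n^{-s}\sum_iw(X_i)^s\le\Big(n^{-2}\sum_iw(X_i)^2\Big)\Big(n^{-1}\sum_iw(X_i)\Big)^{s-2}=O_\pr(1/n).
\]
Sorting index tuples by their pattern of ties, we get $U_n-U(\hat F_n)=O_\pr(1/n)$. It remains
to bound $R_n$. Under (B) this is Lemma~\ref{lem:mean}, so assume (A), with $b\ge1$ without
loss of generality.

Section~\ref{sec:step} writes $R_n=r_n(h)$ for a linear functional $r_n$, and introduces a
seminorm $\|Z\|_*=\ex[|Z|\one_{\Omega_n}]$ with $\pr[\Omega_n]\to1$. Call a Borel function $f$
on $\R^m$ a \emph{$K$-step kernel} if each section $f(x,\cdot)$ is constant on the boxes of
$\{t_1(x),\dots,t_K(x)\}$, for some Borel functions $t_l$. For such $f$, Lemma~\ref{lem:step}
states that
\begin{equation}\label{eq:step}
\|r_n(f)\|_*\le C\|f\|_\infty\min\big\{K^mn^{-2/3}\Psi_n(N)^2,\ n^{-1/2}\Psi_n(N)\big\},
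\qquad N:=(2Kn)^m,
\end{equation}
where
\begin{equation}\label{eq:Psi}
\Psi_n(N):=\inf_{q\ge2}N^{1/q}(Cq\log n)^{q/2},\qquad n\ge3 .
\end{equation}
The choice $q=2+\sqrt{\log n}$ shows that $\Psi_n(N)\le n^{o(1)}$ for $N\le n^C$.

For $j\ge1$ take the functions $t_l$ that belong to $\varepsilon=2^{-j}$. Put
$h^{(j)}(x,y):=h(x,y^*)$, where $y^*$ is the centre of the box containing $y$; the centre of an
unbounded cell is its point at distance $1$ from the endpoint. Put $h^{(0)}:=0$. Then
$\|h-h^{(j)}\|_\infty\le2^{-j}$, and $h_j:=h^{(j)}-h^{(j-1)}$ is a $K_j$-step kernel with
$\|h_j\|_\infty\le3\cdot2^{-j}$ and $\log K_j\le Cj^b$. Since
$\|r_n(f)\|_*\le C\|f\|_\infty$ for all bounded $f$, we have
$\|R_n\|_*\le\sum_{j\ge1}\|r_n(h_j)\|_*$.

Fix $a$ with $1/2<a<1/b$, which is possible because $b<2$. Let $N_j:=(2K_jn)^m$. For
$j\le\log^an$ we have $K_j\le n^{o(1)}$ uniformly, so by the first bound in \eqref{eq:step}
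these terms sum to at most $n^{-2/3+o(1)}$. For $j>\log^an$ we have $\log n<j^{1/a}$ and
$\log N_j\le Cj^{1/a}$. The choice $q=2+j^{1/(2a)}$ gives
\[
\Psi_n(N_j)\le\exp\big(Cj^{1/(2a)}\log(2j)\big)\le C2^{j/2}.
\]
By the second bound in \eqref{eq:step}, these terms sum to at most
$Cn^{-1/2}\sum_{j>\log^an}2^{-j/2}=o(n^{-1/2})$.
\end{proof}

The restriction $b<2$ cannot be removed by assuming a faster polynomial rate, or by passing to
$\rho$-mixing.

\begin{theorem}\label{thm:sharp}
For every $\theta\ge2$ there are a strictly stationary sequence with $\rho(k)\le k^{-\theta}$
for all $k\ge1$ and a kernel $g:\R^2\to[0,1]$, such that \textup{(A)} holds with $w=1$ and
$b=2$, but $\sqrt n(U(\hat F_n)-U(F))\to\infty$ in probability along a subsequence.
\end{theorem}

The construction is given in Section~\ref{sec:counter}.

\begin{remark}
Like the hypothesis of \cite{BZ}, condition (A) leaves one variable unrestricted, and
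Theorem~\ref{thm:sharp} uses this freedom. We do not determine the threshold for kernels that
are regular in all variables. Nor do we decide whether the kernels in (B) satisfy the CLT under
\eqref{eq:DMR} alone.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Examples for $g$}

\begin{example}[Sections of finite $\nu$-variation]
Let $m=2$, and let the sections $h(x,\cdot)$ be c\`adl\`ag with uniformly bounded
$\nu$-variation, for some $\nu\in[1,\infty)$. Put $t_0:=-\infty$ and
\[
t_{l+1}(x):=\inf\{y>t_l(x):|h(x,y)-h(x,t_l(x))|>\varepsilon/2\}.
\]
These functions are Borel, and for each $x$ at most $C\varepsilon^{-\nu}$ of them are finite.
Replacing infinite values by $0$, we obtain \eqref{eq:K} with $b=1$.

After the variables are exchanged, this covers every kernel that satisfies Assumption
2.1(a),(b) of \cite{BZ}, symmetric or not, with $\nu=1$ and $w=C\phi_\lambda$. Indeed, that
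assumption bounds both $V(y):=\int\phi_{-\lambda}|\dd g(\cdot,y)|$ and
$\int|g(x,y)|\,\dd F(x)$ by $C\phi_{\lambda'}(y)$. Integrating
$|g(0,y)|\le|g(x,y)|+\phi_\lambda(x)V(y)$ over a bounded set of positive $\dd F$-measure gives
$|g(0,y)|\le C\phi_{\lambda'}(y)$. By the product rule and Fubini's theorem, the variation of
$\phi_{-\lambda}g(\cdot,y)$ is at most $2V(y)+2|g(0,y)|$.

So if $F$ has a moment of order $r>2\lambda$, the CLT holds for $\theta>r/(r-2\lambda)$. This
is the conclusion of \cite[Example 3.5]{BZ}, without the requirements that $\theta>1+\sqrt2$
and that $F$ be continuous. For Gini's kernel $|x-y|$ one can take $w=\phi_1$, and then
\eqref{eq:DMR} is the usual condition for the sample mean. For $\one_{\{x+y\le t\}}$ and
$\one_{\{|x-y|\le t\}}$, the condition $\sum_k\alpha(k)<\infty$ suffices for every $F$.
\end{example}

\begin{example}[H\"older kernels]
Let the data lie in $[0,1)$, and let $g$ have degree $m$ and modulus of continuity
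$O(\exp(-\log^a(1/\delta)))$ on $[0,1]^m$, for some $a>1/2$. This includes every H\"older
kernel. Set $g=0$ outside $[0,1]^m$. Equidistant points $t_l$ give \eqref{eq:K} with $b=1/a$,
so $\sum_k\alpha(k)<\infty$ suffices. The same holds for data in $[0,1)^d$. To see this, code
each observation by interleaving the binary digits of its coordinates. A dyadic interval of
length $2^{-jd}$ then corresponds to a cube of side $2^{-j}$.
\end{example}

\begin{example}[Variation condition]
Condition (B) is invariant under Borel isomorphisms, so it applies to data in $\R^d$. Let $g$
be bounded, and let $X^*$ consist of $m$ independent copies of $X_1$. Suppose that, for some
$s>0$,
\[
\ex|X_1|^s<\infty\qquad\text{and}\qquad
\ex\sup_{|x-X^*|\le\delta}|g(x)-g(X^*)|\le C\delta^s\quad(\delta>0).
\]
Partition $\R^d$ into the complement of a cube of side $T$ and small cubes of side $\delta$,
where $T$ and $1/\delta$ are large powers of $1/\varepsilon$. The infima and suprema of $g$ on
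the product sets give the brackets in (B). Hence the CLT holds for every $\theta>1$, in every
degree and dimension.
\end{example}

\subsection{Examples for $F_n$}

By Remark~\ref{rem:BZ}(i), all estimates in \cite[Section 3.2]{BZ} satisfy
Assumption~\ref{ass:L1}(c). The next example needs no mixing and involves only the bivariate
distributions.

\begin{example}[Pairwise dependence]
Let $(X_i)$ be strictly stationary with continuous d.f.\ $F$, and put
$\tau(k):=\sup_{s,t}|\cov(\one_{\{X_1\le s\}},\one_{\{X_{k+1}\le t\}})|$. Suppose that
$\sum_{k\ge0}\int_0^{\tau(k)}Q_{\phi_\kappa(X_1)}(u)\,\dd u<\infty$. In particular
$\sum_k\tau(k)<\infty$ and $\int\phi_\kappa\,\dd F<\infty$. The process
$G_n=\sqrt n(\hat F_n-F)$ satisfies
\begin{align*}
\ex[G_n(t)^2]&\le2\sum_{k\ge0}\min\{\tau(k),F(t)(1-F(t))\},\\
\ex[(G_n(t)-G_n(s))^2]&\le2\sum_{k\ge0}\min\{4\tau(k),|F(t)-F(s)|\}.
\end{align*}
The first bound gives $\sup_n\ex\int G_n^2|\dd\phi_\kappa|<\infty$. By the second, the step
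interpolation of $G_n$ at the $i/M$-quantiles of $F$ approximates $G_n$ in
$L^1(\pr\otimes\phi_\kappa\dd F)$ as $M\to\infty$, uniformly in $n$. For fixed $M$ these
interpolations are bounded in probability in a finite-dimensional space. Hence
Assumption~\ref{ass:L1}(c) holds.
\end{example}

\subsection{A counterexample}\label{sec:counter}

We use the Cs\'aki--Fischer theorem (see \cite[Section 5]{Bradley05}): if the $\sigma$-fields
$\mathcal A_j\vee\mathcal B_j$ are independent, then
$\rho(\bigvee_j\mathcal A_j,\bigvee_j\mathcal B_j)=\sup_j\rho(\mathcal A_j,\mathcal B_j)$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: a renewal sequence.} Fix $n\ge2$, and put $\delta:=(n+1)^{-\theta-2}$ and
$s:=\log_2(1/\delta)$. Consider the words $1^\ell0$, $0\le\ell\le n$, and $1^n2$, where
$1^\ell$ is a run of $\ell$ ones. Give them the weights
\[
\pi_0:=1,\qquad\pi_\ell:=\delta^2\ell^{-s}\quad(1\le\ell\le n),\qquad\pi_*:=\delta^2\pi_n .
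\]
Let $(\eta_i)_{i\in\mathbb Z}$ be the stationary concatenation of i.i.d.\ words, drawn with
probabilities proportional to these weights. The number
$Z:=\sum_\ell(\ell+1)\pi_\ell+(n+1)\pi_*$ lies in $[1,1+(n+1)^2\delta^2]$. We have
$\pr[\eta_1=2]=\pi_*/Z$ and $\pr[\eta_1=1]\le1-1/Z\le n^{-2}$.

The word that covers time $1$ consists of a prefix $1^a$, $0\le a\le n$, at times $\le0$, and a
nonempty suffix $v$. The probability $p(a,v)$ of such a pair is the weight of $1^av$ divided by
$Z$. This pair, the earlier words and the later words are independent. Hence $\rho(1)$ is at
most the maximal correlation of $a$ and $v$. This is the second singular value of the
$(n+1)\times2(n+1)$ matrix $p(a,v)/\sqrt{p(a)p(v)}$, where $p(a)$ and $p(v)$ are the marginals.

We have $p(a)\ge\pi_a/Z$, $p(1^\ell0)\ge\pi_\ell/Z$ and $p(1^\ell2)=\pi_*/Z$. So a nonzero
entry with $v=1^\ell2$ is at most $\sqrt{\pi_*/\pi_a}\le\delta$. A nonzero entry with
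$v=1^\ell0$ is at most $\pi_{a+\ell}/\sqrt{\pi_a\pi_\ell}$. This is at most $\delta$ if exactly
one of $a,\ell$ vanishes, and for $a,\ell\ge1$ it equals
$(\sqrt{a\ell}/(a+\ell))^s\le2^{-s}=\delta$. Deleting the entry with $a=\ell=0$ is a
perturbation of rank one. The Frobenius norm of what remains therefore gives
\[
\rho(1)\le\sqrt2(n+1)\delta\le(n+1)^{-\theta}.
\]
The future of $\eta$ depends on its past only through the last $n+1$ letters. Conditioning
successively at times that are $n+1$ apart, we get
$\rho(k)\le\rho(1)^{\lceil k/(n+1)\rceil}\le k^{-\theta}$.

\emph{Step 2: independent copies.} Take $N:=\lceil nZ/\pi_*\rceil$ independent copies of $\eta$,
and let $\xi_i\in\{0,1,2\}^N$ be the vector of their letters at time $i$. Then
$\log N\le C\log^2n$, and $(\xi_i)$ still satisfies $\rho(k)\le k^{-\theta}$. Let $y_i$ be the
least $y$ with $\xi_i(y)=2$, and $y_i:=1$ if there is none. The latter case has probability at
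most $e^{-n}$. Put $H(\xi,y):=\one_{\{\xi(y)=1\}}$. Every letter $2$ is preceded by $n$ ones.
So, with probability at least $1-ne^{-n}$,
\begin{equation}\label{eq:ones}
H(\xi_i,y_t)=1\qquad\text{for all }1\le i<t\le n .
\end{equation}
On the other hand, $H$ has mean at most $n^{-2}$ when its arguments are independent.

\emph{Step 3: all scales.} Carry out Step 2 independently for $n=n_1,n_2,\dots$, where
$n_1=16$ and $n_{j+1}\ge n_j^4$. Number the possible values of each $y^{(j)}_i$ and
$\xi^{(j)}_i$ from $0$. Let $X_i\in[0,1)$ have the digits
$y_i^{(1)},\xi_i^{(1)},y_i^{(2)},\xi_i^{(2)},\dots$ in the mixed radices
$N_1+1,\,3^{N_1}+1,\,N_2+1,\dots$. The largest digit is never used, so $X_i$ determines its
digits. Again $\rho(k)\le k^{-\theta}$.

Let $H_j(x,x')$ be the function $H$ of scale $j$, evaluated at digit $2j$ of $x$ and digit
$2j-1$ of $x'$. Set it to $0$ where this is undefined. Put
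\[
g:=\sum_{j\ge1}n_j^{-1/4}H_j,\qquad\text{and note that}\quad
\sum_{l\ge j}n_l^{-1/4}\le2n_j^{-1/4}.
\]
Let $D_j$ be the product of the first $2j-1$ radices. For $l\le j$, the sections
$H_l(x,\cdot)$ are constant on the cells of $\{0,1/D_j,\dots,1\}$. The part of $g$ with $l<j$
is a finite linear combination of indicators of product sets. As $\sum_k\rho(k)<\infty$, its
contribution to $\sqrt n(U(\hat F_n)-U(F))$ is bounded in $L^1(\pr)$ by a constant $C_j$ that
depends only on $\theta$ and $n_1,\dots,n_{j-1}$. We choose $n_j$ recursively so large that
$C_j\le n_j^{1/8}$ and $D_j\le n_j(N_j+1)$.

Given $\varepsilon$, let $j\ge1$ be minimal with $2n_{j+1}^{-1/4}\le\varepsilon$. Then $j=1$ or
$n_j<(2/\varepsilon)^4$, so the grid with $D_j+1$ points gives \eqref{eq:K} with $b=2$.
Finally, for $n=n_j$ and on the event \eqref{eq:ones},
\[
\sqrt n\big(U(\hat F_n)-U(F)\big)\ge n^{1/4}\Big(\frac{n-1}{2n}-\frac1{n^2}\Big)
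-O_\pr(n^{1/8})-2n^{-1/2},
\]
which tends to infinity in probability.
\end{proof}

\section{Bounds for the remainder}\label{sec:rem}

\subsection{A deterministic bound}

Here Assumption~\ref{ass:L1}(a) is in force, $F$ is continuous, and $B$ and $J$ are as in
\eqref{eq:BJ}. Call $u$ \emph{admissible} if it is c\`adl\`ag, has bounded variation, vanishes
at $\pm\infty$, and if $\|u\|_\lambda$, $\int\phi_{\lambda'}|\dd u|$ and
$\iint|g|\,|\dd u|\,|\dd u|$ are finite. Adding a compactly supported c\`adl\`ag function of
bounded variation preserves admissibility. Indeed, by (a), $g$ is locally bounded, and
$|g(x,y)|\le|g(x_0,y)|+C\phi_{\lambda'}(y)$ for $x,x_0$ in a compact set, and likewise in the
other variable; a suitable $x_0$ exists by Fubini's theorem.

For admissible $u$ we have $u(x)g(x,y)\to0$ as $|x|\to\infty$. This is because, by (a),
$g(\cdot,y)$ is bounded if $\lambda=0$ and is $o(\phi_\lambda)$ if $\lambda>0$. Integration by
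parts thus gives $\int g(x,y)\,\dd u(x)=-\int u(x-)\,\dd g(\cdot,y)(x)$. So for admissible
$u,v$, whenever the double integrals converge absolutely,
\begin{equation}\label{eq:basic}
|B(u,v)|+|B(v,u)|\le C\|u\|_\lambda\int\phi_{\lambda'}\,|\dd v| .
\end{equation}
This is the estimate behind \cite{BZ}. We apply it to the horizontal layers of $u$, and then
use the monotonicity of $F_n$.

\begin{lemma}\label{lem:L1}
If $u$ is admissible and $\dd u\ge-2\,\dd F$, then $|B(u,u)|+\|u\|_{\kappa/2}^2\le CJ(u)$, with
$C$ independent of $u$.
\end{lemma}

\begin{proof}
Let $\Theta(t):=t|t|/2$.

\emph{Step 1.} We show that every compactly supported c\`adl\`ag $u$ of bounded variation
satisfies
\begin{equation}\label{eq:layers}
|B(u,u)|\le C\int\phi_\kappa\,|\dd\Theta(u)|+C\int u^2\,|\dd\phi_\kappa| .
\end{equation}
For $j\in\mathbb Z$ put $\chi_j(t):=\int_0^t\one_{\{2^j<|s|\le2^{j+1}\}}\,\dd s$. Let
$z:=\phi_\lambda u$ and $u_j:=\phi_{-\lambda}\chi_j(z)$. Then $\|u_j\|_\lambda\le2^j$, and
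$u_j=0$ for large $j$. As $l\to\infty$, the sums $\sum_{j\ge-l}u_j$ converge to $u$ uniformly,
with bounded variations and supports. Use \eqref{eq:basic} to pass to the limit, and apply it
to each pair $u_i,u_j$ with the sup-norm on the lower layer. This gives
\[
|B(u,u)|\le C\sum_j2^j\int\phi_{\lambda'}\,|\dd u_j| .
\]
For all $s,t$ we have $\sum_j2^j|\chi_j(t)-\chi_j(s)|\le|\Theta(t)-\Theta(s)|$. Since
$\Theta(z)=\phi_{2\lambda}\Theta(u)$, the product rule yields
\[
\sum_j2^j\phi_{\lambda'}|\dd u_j|
\le\phi_{\lambda'-\lambda}|\dd\Theta(z)|+\tfrac12\phi_{\lambda'}z^2|\dd\phi_{-\lambda}|
\le\phi_\kappa|\dd\Theta(u)|+\tfrac32\lambda u^2\phi_{\kappa-1}\,\dd x .
\]
As $\lambda\phi_{\kappa-1}\,\dd x\le|\dd\phi_\kappa|$, this proves \eqref{eq:layers}.

\emph{Step 2.} Let $u$ be as in the lemma, with $J(u)<\infty$. Put
$e(T):=\phi_\kappa(T)(u(T)^2+u(-T)^2)$. There is a sequence $T\to\infty$, with $u$ continuous
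at $\pm T$, along which $e(T)\to0$. For $\kappa=0$ this is clear, and for $\kappa>0$ it follows
from $\int_0^\infty e(T)(1+T)^{-1}\dd T\le J(u)/\kappa$.

By the chain rule, $\dd\Theta(u)=\vartheta\,\dd u$, where $\vartheta\ge0$ and $\vartheta=|u|$
outside the countable set of jumps of $u$. Since $F$ is continuous,
$\dd\Theta(u)\ge-2|u|\,\dd F$, and hence $|\dd\Theta(u)|\le\dd\Theta(u)+4|u|\,\dd F$.
Multiplying by $\phi_\kappa$ and integrating by parts, we get
$\int_{(-T,T)}\phi_\kappa|\dd\Theta(u)|\le e(T)+4J(u)$. Thus
\[
\int\phi_\kappa\,|\dd\Theta(u)|\le4J(u).
\]
Integration from $x$ away from the origin now gives $\phi_\kappa(x)u(x)^2\le8J(u)$. Moreover,
\eqref{eq:layers} applied to $u_T:=u\one_{[-T,T)}$ gives $|B(u_T,u_T)|\le C(J(u)+e(T))$.
Finally, by \eqref{eq:basic},
\[
|B(u,u)-B(u_T,u_T)|\le C\|u\|_\lambda\int\phi_{\lambda'}|\dd(u-u_T)|
\le C\|u\|_\lambda\int_{\{|x|\ge T\}}\phi_{\lambda'}|\dd u|\longrightarrow0 .\qedhere
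\]
\end{proof}

\subsection{Bounds under strong mixing}\label{sec:step}

Here and in the Appendix we assume \eqref{eq:DMR} and $\ex[w(X_1)]=1$. Put $P:=w\,\dd F$,
$P_n:=w\,\dd\hat F_n$ and $\mu_n:=P_n-P$, and write $\mu_n(f)=\int f\,\dd\mu_n$. For bounded
Borel $f$ on $\R^m$ define
\[
r_n(f):=\int f\,\dd(P_n^m-P^m-\Lambda_{n,m}),\qquad
\Lambda_{n,m}:=\sum_{i=1}^mP^{i-1}\otimes\mu_n\otimes P^{m-i}.
\]
Then $R_n=r_n(h)$. The covariance inequality \eqref{eq:MPU} gives
\begin{equation}\label{eq:hilbert}
\ex\sum_l\mu_n(f_l)^2\le\frac Cn\,\sup_x\sum_lf_l(x)^2 .
\end{equation}
In particular, $\Omega_n:=\{P_n(\R)\le2\}$ has probability tending to $1$. On $\Omega_n$ we have
$|r_n(f)|\le C\|f\|_\infty$. We put $\|Z\|_*:=\ex[|Z|\one_{\Omega_n}]$.

We need two further facts. First, $r_n(f)\ge-\int f\,\dd(P^m+|\Lambda_{n,m}|)$ for $f\ge0$. So
if $f^-\le f\le f^+$, then
\begin{equation}\label{eq:sandwich}
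|r_n(f)|\le|r_n(f^-)|+|r_n(f^+)|+Z,\qquad\ex|Z|\le(2m+1)\int(f^+-f^-)\,\dd P^m .
\end{equation}
Second, the telescoping identity $P_n^m-P^m=\sum_iP^{i-1}\otimes\mu_n\otimes P_n^{m-i}$ gives
\begin{equation}\label{eq:tele}
r_n(f)=\sum_{i=1}^{m-1}\int\mu_n(f_{i,y})\,\dd(P_n^{m-i}-P^{m-i})(y),\qquad
f_{i,y}(x):=\int f(z,x,y)\,\dd P^{i-1}(z).
\end{equation}

\begin{lemma}\label{lem:step}
Every bounded $K$-step kernel $f$ satisfies \eqref{eq:step}, with $C$ independent of $f$ and
$K$.
\end{lemma}

\begin{proof}
Let $\|f\|_\infty\le1$ and $M:=\lceil Kn^{2/3}\rceil\le Kn$.

\emph{Step 1: a fixed grid.} Let $\Gamma$ be the set of $i/M$-quantiles of $P$, $0<i<M$. It has
at most $2M$ cells, and each open cell has $P$-measure at most $1/M$. Call an open cell
\emph{bad for $x$} if it contains some $t_l(x)$. Put $f^\pm(x,y):=\pm1$ if a coordinate of $y$
lies in a cell that is bad for $x$, and $f^\pm(x,y):=f(x,y)$ otherwise. Then
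$f^-\le f\le f^+$ and $\int(f^+-f^-)\,\dd P^m\le2mK/M\le2mn^{-2/3}$. By \eqref{eq:sandwich}, it
suffices to bound $r_n(\tilde f)$ for $\tilde f=f^\pm$.

Each section $\tilde f(x,\cdot)$ is constant on the boxes of $\Gamma$. It is even constant on
the boxes of a subset $\Gamma_x\subset\Gamma$ with at most $2K$ points. This subset consists of
the finite endpoints of the bad cells and of those $t_l(x)$ that lie in $\Gamma$.

\emph{Step 2: the second bound.} At most $(2M)^m\le N$ different functions $\tilde f_{i,y}$
occur in \eqref{eq:tele}, and they are bounded by $1$. Lemma~\ref{lem:max} gives
$\|r_n(\tilde f)\|_*\le Cn^{-1/2}\Psi_n(N)$.

\emph{Step 3: the first bound.} With $\Delta_n:=P_n^{m-1}-P^{m-1}-\Lambda_{n,m-1}$ we have
\[
r_n(\tilde f)=\int\tilde f\,\dd(\mu_n\otimes\Lambda_{n,m-1})+\int\tilde f\,\dd(P_n\otimes\Delta_n).
\]
The first integral is a sum of $m-1$ terms of the form $\sum_I\mu_n(f_I)\mu_n(I)$, where $I$
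runs through the cells of $\Gamma$ and $|f_I|\le1$. By the Cauchy--Schwarz inequality and
\eqref{eq:hilbert}, its expected modulus is at most $C\sqrt M/n\le C\sqrt Kn^{-2/3}$.

For the second integral, let $D_n$ be the maximum of $|\mu_n(I)|$ over the at most
$(2M)^2\le N$ intervals $I$ that are unions of cells of $\Gamma$. On $\Omega_n$, expanding the
product shows that each box of $\Gamma_x$ has $\Delta_n$-measure at most $CD_n^2$ in modulus.
There are at most $(4K+1)^{m-1}$ such boxes. By Lemma~\ref{lem:max}, the second integral has
$\|\cdot\|_*$-seminorm at most $CK^{m-1}n^{-1}\Psi_n(N)^2$.
\end{proof}

\begin{lemma}\label{lem:mean}
Under Assumption~\ref{ass:mix}\textup{(B)}, $r_n(h)=o_\pr(n^{-1/2})$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the bracketing condition in (B) also holds with $P$ in place
of $F$, for a larger $C$. By \eqref{eq:sandwich}, it suffices to treat either bracket $\tilde h$
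for $\varepsilon=1/n$. Let $h_0$ be a bracket for $\varepsilon=n^{-2\delta}$, where
$\delta\in(0,\frac14)$ is so small that its partition has at most $n^{1/4}$ sets $I$. On
$\Omega_n$, multilinear expansion gives $|r_n(h_0)|\le C(\sum_I|\mu_n(I)|)^2$. This is
$O_\pr(n^{-3/4})$ by \eqref{eq:hilbert}.

The function $f:=(\tilde h-h_0)/2$ satisfies $|f|\le1$ and $\int|f|\,\dd P^m\le n^{-2\delta}$.
It is constant on the product sets of a partition with at most $n^C$ elements. So at most $n^C$
functions $f_{i,y}$ occur in \eqref{eq:tele}. Let
$A_i:=\{y:\int|f_{i,y}|\,\dd P>n^{-\delta}\}$. Then $P^{m-i}(A_i)\le n^{-\delta}$. As $A_i$ is a
union of product sets of the partition, the telescoping identity and Lemma~\ref{lem:max} give
$(P_n^{m-i}-P^{m-i})(A_i)=O_\pr(n^{-1/2+o(1)})$. By Lemma~\ref{lem:max} again, the integral
over $A_i$ in \eqref{eq:tele} is $O_\pr(n^{-1/2-\delta+o(1)})$. For the complement,
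Lemma~\ref{lem:var} gives
\[
\ex\max_{y\notin A_i}|\mu_n(f_{i,y})|\le C_qn^{C/q-1/2}(n^{-c\delta}+n^{-c}),
\]
which is $o(n^{-1/2})$ for a large fixed $q$.
\end{proof}

\appendix
\section{Maximal inequalities for strongly mixing sequences}

Let $|\cdot|_q$ be the $\ell^q$-norm on $\R^N$, and $\|Y\|_{r,q}:=(\ex|Y|_q^r)^{1/r}$. No
constant in this appendix depends on $N$. We use three known inequalities.

Let $W,Y$ take values in a separable real Hilbert space, and let
$\alpha\ge\alpha(\sigma(W),\sigma(Y))$. By \cite[Lemma 2]{MPU}, whenever the expectations
exist,
\begin{equation}\label{eq:MPU}
|\ex\langle W,Y\rangle-\langle\ex W,\ex Y\rangle|\le18\int_0^\alpha Q_{\|W\|}(u)Q_{\|Y\|}(u)\,\dd u .
\end{equation}
Let $(d_i)$ be martingale differences in $\R^N$. Since $\ell^q$ is $2$-smooth with constant
$\sqrt{q-1}$ (see \cite{Pinelis}),
\begin{equation}\label{eq:smooth}
\Big\|\sum_id_i\Big\|_{2,q}^2\le(q-1)\sum_i\|d_i\|_{2,q}^2,\qquad2\le q<\infty .
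\end{equation}
For $2\le r\le q<\infty$, with squares taken coordinatewise and $(\mathcal G_i)$ the
filtration, \cite[Theorem 1.1]{DY} gives
\begin{equation}\label{eq:ros}
\Big\|\sum_id_i\Big\|_{r,q}\le C_{r,q}\Big\|\sum_i\ex[d_i^2\mid\mathcal G_{i-1}]\Big\|_{r/2,q/2}^{1/2}
+C_{r,q}\Big(\sum_i\|d_i\|_{r,q}^r\Big)^{1/r}.
\end{equation}

\begin{lemma}\label{lem:interp}
Let $1<r<\infty$ and $2\le q<\infty$. Let $\|Y\|_{r,q}<\infty$, and let $\mathcal A$ be a
$\sigma$-field with $\alpha(\mathcal A,\sigma(Y))\le\alpha$. Then
\[
\|\ex[Y\mid\mathcal A]-\ex Y\|_{r,q}\le18\,\|Y\|_{r,q}^{1-2/q}\,[Y]^{2/q},\qquad
[Y]:=\Big(\int_0^\alpha Q_{|Y|_q}^r(u)\,\dd u\Big)^{1/r}.
\]
\end{lemma}

\begin{proof}
Let $r',q'$ be the conjugate exponents. By duality, it suffices to bound $\sum_l\cov(W_l,Y_l)$
for $\mathcal A$-measurable $W$ with $\|W\|_{r',q'}\le1$. Put $Z:=|Y|_q$ and $Z':=|W|_{q'}$.
For $0\le\operatorname{Re}z\le1$ let
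\[
Y_l(z):=Z\sgn(Y_l)(|Y_l|/Z)^{qz/2},\qquad W_l(z):=Z'\sgn(W_l)(|W_l|/Z')^{q'(1-z/2)},
\]
where zero coordinates stay zero. The function
\[
\Phi(z):=\sum_l\big(\ex[W_l(z)Y_l(z)]-\ex W_l(z)\,\ex Y_l(z)\big)
\]
is bounded and continuous on the strip and analytic inside it, and
$\Phi(2/q)=\sum_l\cov(W_l,Y_l)$.

If $\operatorname{Re}z=0$, then $|Y(z)|_\infty\le Z$ and $|W(z)|_1=Z'$, so
$|\Phi(z)|\le2\|Y\|_{r,q}$. If $\operatorname{Re}z=1$, then $|Y(z)|_2=Z$ and $|W(z)|_2=Z'$.
Multiply $W(z)$ by a unimodular constant that makes $\Phi(z)$ real, and apply \eqref{eq:MPU} to
its complex conjugate and $Y(z)$ in $\mathbb C^N=\R^{2N}$. With H\"older's inequality this gives
$|\Phi(z)|\le18[Y]$. The three lines theorem completes the proof.
\end{proof}

Let $f_1,\dots,f_N$ be Borel functions with $|f_l|\le1$. Put
\[
\xi_i:=\Big(f_l(X_i)w(X_i)-\int f_l\,\dd P\Big)_{l\le N},\qquad S_t:=\xi_1+\dots+\xi_t .
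\]
Then $\max_l|\mu_n(f_l)|\le|S_n|_q/n$ and $|\xi_i|_q\le N^{1/q}(w(X_i)+1)$. We write $\ex_t$ for
the conditional expectation given $X_1,\dots,X_t$, with $\ex_t=\ex$ for $t\le0$.

\begin{lemma}\label{lem:max}
Under \eqref{eq:DMR}, $(\ex\max_l\mu_n(f_l)^2)^{1/2}\le Cn^{-1/2}\Psi_n(N)$ for $n\ge3$. The
constants here and in \eqref{eq:Psi} depend only on $\sum_k\gamma(k)$.
\end{lemma}

\begin{proof}
Fix $q\ge2$. Let $Y$ be a sum of at most $\ell$ consecutive $\xi_i$, and take $r=2$ and
$\alpha=\alpha(\ell)$ in Lemma~\ref{lem:interp}. The functional
$Z\mapsto(\int_0^\alpha Q_Z^2)^{1/2}$ is monotone and subadditive. Moreover
$\alpha(\ell)\le\gamma(\ell)$ because $\ex[w(X_1)^2]\ge1$, and $\gamma(\ell)\le C/\ell$ because
$\gamma$ is nonincreasing and summable. Hence
\[
[Y]\le2\ell N^{1/q}\gamma(\ell)^{1/2}\le A\sqrt\ell,\qquad A:=CN^{1/q},
\]
where $C$ is so large that also $\|\xi_1\|_{2,q}\le A$. Let $s$ be the maximum of $A$ and the
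numbers $\|S_t\|_{2,q}/\sqrt t$, $t\le n$. If $\ell\le n$ and all indices in $Y$ exceed
$\tau+\ell$, then Lemma~\ref{lem:interp} gives
\begin{equation}\label{eq:block}
\|\ex_\tau Y\|_{2,q}\le18\sqrt\ell\,s^{1-2/q}A^{2/q}.
\end{equation}

Fix $t\le n$ and put $\tau_j(i):=2^j(\lceil i/2^j\rceil-2)$. Since $\tau_0(i)=i-2$, and
$\tau_j(i)<0$ for $2^j\ge i$,
\[
S_t=\sum_{i\le t}(\ex_i-\ex_{i-2})\xi_i
+\sum_{j\ge0:\,2^j<t}\ \sum_{i\le t}(\ex_{\tau_j(i)}-\ex_{\tau_{j+1}(i)})\xi_i .
\]
The first sum splits into two martingales, so by \eqref{eq:smooth} its norm is at most
$C\sqrt{qt}\,A$. For fixed $j$, let $Y_\nu$ be the sum of the $\xi_i$ with $i\le t$ and
$\lceil i/2^j\rceil=\nu$. There are at most $2t/2^j$ such blocks. With
$\Pi_\nu:=\ex_{2^j\nu}-\ex_{2^j(\nu-1)}$, the $j$th inner sum equals
\[
\sum_\nu\Pi_{\nu-2}Y_\nu+\sum_{\nu\text{ even}}\Pi_{\nu-3}Y_\nu .
\]
These are two martingales, whose increments have norm at most
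$2\|\ex_{2^j(\nu-2)}Y_\nu\|_{2,q}$. By \eqref{eq:smooth} and \eqref{eq:block} with $\ell=2^j$,
the $j$th inner sum has norm at most $C\sqrt{qt}\,s^{1-2/q}A^{2/q}$. Summing over $j$ and
maximizing over $t$, we obtain
\[
s\le C\sqrt q\,(\log n)\,s^{1-2/q}A^{2/q}.
\]
As $s$ is finite, this gives $s\le A(Cq\log n)^{q/2}$.
\end{proof}

\begin{lemma}\label{lem:var}
Let $\ex[w(X_1)^p]<\infty$ and $\alpha(k)=O(k^{-\theta})$, with $p>2$ and $\theta>p/(p-2)$.
There is $c>0$ such that, if $\int|f_l|\,\dd P\le\varepsilon\le1$ for all $l$, then for every
$q\ge4$
\[
\ex\max_l|\mu_n(f_l)|\le C_qN^{1/q}n^{-1/2}(\varepsilon^c+n^{-c}).
\]
\end{lemma}

\begin{proof}
Choose $p_0\in(2,p)$ with $\theta(1-2/p_0)>1$. By interpolation between $L^1$ and $L^p$, the
$L^{p_0}$-norm of $f_l(X_1)w(X_1)$ is at most $C\varepsilon^c$, for some $c>0$. So by
\eqref{eq:MPU} and H\"older's inequality, each coordinate of $S_\ell$ has variance at most
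$C\varepsilon^{2c}\ell$.

Next choose $r\in(2,\min\{p,4\})$ with $\theta(1/r-1/p)>1/2$. Choose $\beta<1/2$ larger than
both $1/r$ and $1-\theta(1/r-1/p)$. With $\alpha=\alpha(\ell)$, H\"older's inequality gives
\[
[S_\ell]\le\|S_\ell\|_{p,q}\,\alpha(\ell)^{1/r-1/p}\le x_\ell:=CN^{1/q}\ell^\beta .
\]
Put $s_\ell:=\|S_\ell\|_{r,q}$. Split $S_{L\ell}$ into blocks $Y_1,\dots,Y_L$ of length $\ell$,
and write $\ex'_\nu:=\ex_{(\nu-2)\ell}$. Apply Lemma~\ref{lem:interp} to $Y_\nu$ with exponents
$(r,q)$, and to $Y_\nu^2$ with exponents $(r/2,q/2)$. Together with Young's inequality this
gives
\begin{align*}
\sum_\nu\|\ex'_\nu Y_\nu\|_{r,q}&\le18Ls_\ell^{1-2/q}x_\ell^{2/q}\le s_\ell+C_{L,q}x_\ell,\\
\sum_\nu\|\ex'_\nu Y_\nu^2-\ex Y_\nu^2\|_{r/2,q/2}&\le18Ls_\ell^{2-8/q}x_\ell^{8/q}
\le s_\ell^2+C_{L,q}x_\ell^2 .
\end{align*}
Also $|\ex Y_\nu^2|_{q/2}\le CN^{2/q}\varepsilon^{2c}\ell$. The vectors $Y_\nu-\ex'_\nu Y_\nu$
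are martingale differences along the even $\nu$, and along the odd $\nu$. So \eqref{eq:ros}
yields
\[
s_{L\ell}\le C_qL^{1/r}s_\ell+C_{L,q}\,\omega_\ell,\qquad
\omega_\ell:=N^{1/q}(\varepsilon^c\sqrt\ell+\ell^\beta),
\]
with $C_q$ independent of $L$. Fix $L\ge2$ with $C_qL^{1/r}\le L^\beta/2$. Since
$\omega_{L\ell}\ge L^\beta\omega_\ell$, we get
$s_{L\ell}/\omega_{L\ell}\le\frac12s_\ell/\omega_\ell+C_{L,q}$. Hence $s_\ell/\omega_\ell$ is
bounded along the powers of $L$. Expanding $n$ in base $L$ and using stationarity, we obtain
$s_n\le C_q'\omega_n$ for all $n$. The claim follows once $c$ is decreased to at most
$1/2-\beta$.
\end{proof}

\end{document}
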